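# Two explicit barriers for the compact support property of superdiffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinsky found how fast the branching coefficient of a superdiffusion may decay before the compact support property fails. We prove his theorem directly from the definition of the process, using one explicit supersolution and one explicit subsolution. The only tools are the Markov property and the maximum principle.

## 1. Introduction

### Setting

Let $D\subset\mathbb R^d$ be a domain; $D=\mathbb R^d$ except in §5.2. Let $1<p\le 2$ and put
$$
L=\sum_{i,j}a_{ij}\partial_i\partial_j+\sum_i b_i\partial_i,\qquad 
\mathcal Nu=u_t-Lu-\beta u+\alpha u^p .
$$
As in [P], the coefficients are locally Hölder continuous, $a(x)$ is positive definite, $\alpha>0$, and $\beta$ is bounded above. We write $u(t)=u(\cdot,t)$, $r=|x|$ and $\beta^{\pm}=\max(\pm\beta,0)$.

The superdiffusion $X$ is the right-continuous Markov process, with values in the finite measures on $D$, defined by
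$$
E_\mu e^{-\langle f,X_t\rangle}=e^{-\langle u_f(t),\mu\rangle},\qquad f\in C_c^+(D). \tag{1}
$$
Here $u_f\in C(D\times[0,\infty))$ is the minimal nonnegative classical solution of $\mathcal Nu=0$, $u(0)=f$. Taking $\mu=\delta_x$ in (1) shows that $u_f$ is increasing in $f$.

Let $S_t=\bigcup_{s\le t}\operatorname{supp}X_s$, and write $S\Subset D$ if $S$ lies in a compact subset of $D$. The *compact support property* means that $P_\mu(S_t\Subset D)=1$ for all $t$ and all compactly supported $\mu$.

**Theorem.** *Let $D=\mathbb R^d$, $b=0$, $0\le m\le2$, and*
$$
C_0^{-1}(1+r)^m I\le a(x)\le C_0(1+r)^m I .
$$

1. *If $\alpha\ge C_1\exp(-C_2r^{2-m})$ for some $C_1,C_2>0$, then the compact support property holds. When $m=2$, it is enough that $\alpha\ge C_1\exp(-C_2\log^2(e+r^2))$.*
2. *Suppose that, for some $C,\epsilon>0$, we have $\alpha\le C\exp(-r^{2-m+\epsilon})$ and $\beta^-=o(r^{2-m+2\epsilon})$ as $r\to\infty$. Then the compact support property fails. In fact, $P_\mu(S_t\text{ is bounded})<1$ for every $\mu\ne0$ and every $t>0$.*

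This contains the main theorem of [P], its Theorem 1. There $a=A(x)I$, the logarithmic clause is absent, and part 2 assumes $\beta\ge-C(1+r)^{2-m+2\delta}$ for some $\delta<\epsilon$.

### Previous work

The theorem is due to Pinsky [P]. The journal version, with Engländer [EP06], allows matrix coefficients. The case $L=\frac12\Delta$, with $\beta\ge0$ in part 2, is [EP03, Theorem 7]. Ren [R] gave a probabilistic proof for $L=\frac12\Delta$ and $\beta=0$.

Zhang and Zhou [ZZ] recently extended part 1, for Brownian motion, to general critical or subcritical branching mechanisms. They use weighted occupation times, elliptic boundary blow-up solutions and a Feynman–Kac formula.

The only argument I know that covers the whole theorem is that of [P, EP06]. In [P] it consists of two exponential changes of unknown together with four further ingredients:

* the equivalence between compact support and uniqueness for the Cauchy problem [EP99];
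* a barrier estimate from the proof of [EP03, Theorem 2], adapted to a time-dependent drift;
* the theorem that explosion implies nonuniqueness when $\inf\beta/\alpha>0$ [EP03, Theorem 3];
* a time-change comparison and Feller's test, which show that an auxiliary diffusion explodes.

### What is new

The proof in §§2–4 uses none of these ingredients and makes no change of unknown. Each half of the theorem is one direct computation, with the functions
$$
(Kn)^{1/(p-1)}\Big(\frac{2e^{Kt}}{3-\rho(x)/n}\Big)^{n}
\qquad\text{and}\qquad
\Big(e^{r^{\gamma}}-e^{t^{-2\gamma/\epsilon}}\Big)_+
$$
respectively. An induction on (1) turns these computations into bounds on probabilities. No solution of a differential equation has to be constructed, so no parabolic compactness estimates are needed. Exit measures and occupation times are not needed either.

Section 5, which is not part of the main proof, gives short proofs of the other two new theorems of [P] by the same method.

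Some of the ideas are classical. Supersolutions that blow up on a boundary go back to Keller [K] and Osserman [O]. Brezis [B] used them for uniqueness and Iscoe [I] for supports. A weight of the form $e^{r^\gamma}$ appears in [P], and our subsolution is in the spirit of Khasminskii's explosion test [Kh]. Lemma 2 is an elementary substitute for the formula of [EP99] that expresses $P_\mu(S_t\Subset D)$ through a maximal solution.

## 2. From barriers to probabilities

Fix $T>0$.

* A *subsolution* is a continuous $v:D\times[0,T]\to[0,\infty)$ that is $C^{2,1}$ and satisfies $\mathcal Nv\le0$ on $\{v>0,\ t>0\}$.
* A *supersolution* is a continuous $w:D\times[0,T]\to[0,\infty]$ that is $C^{2,1}$ and satisfies $\mathcal Nw\ge0$ on $\{w<\infty,\ t>0\}$.

Each $u_f$ is both. The first lemma is the usual comparison principle.

**Lemma 1.** *Let $G\Subset D$ be open, and let $v$ be a subsolution and $w$ a supersolution on $\overline G\times[0,T]$. If $v\le w$ whenever $t=0$ or $x\in\partial G$, then $v\le w$ on $\overline G\times[0,T]$.*

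*Proof.* Let $z=v-w$ and $k>\sup\beta$. If the claim fails, $e^{-kt}z$ has a positive maximum at a point of $G\times(0,T]$. At that point $0\le w<v<\infty$, $z_t\ge kz$ and $Lz\le0$. Hence $0\ge\mathcal Nv-\mathcal Nw\ge(k-\beta)z>0$, a contradiction. ∎

**Lemma 2.** *Let $\mu$ be a finite measure on $D$.*

**(a)** *If $w$ is a supersolution and $w=\infty$ for $x$ outside an open set $G\Subset D$, then*
$$P_\mu(S_T\subset \overline G)\ge e^{-\langle w(T),\mu\rangle}.$$

**(b)** *If $v$ is a subsolution and $v(0)=0$, then*
$$P_\mu(S_T\Subset D)\le e^{-\langle v(T),\mu\rangle}.$$
*If also $v(T)\not\equiv0$ and $\mu\neq0$, then $P_\mu(S_{2T}\Subset D)<1$.*

*Proof.* For a compact $F\subset D$ and a time step $\tau=T/J$, let
$$
Q_j(\nu)=P_\nu(\operatorname{supp}X_{i\tau}\subset F\text{ for }i=0,\dots,j).
$$
If $\nu$ is supported in $F$, then $Q_0(\nu)=1$ and, by the Markov property, $Q_{j+1}(\nu)=E_\nu Q_j(X_\tau)$. For all other $\nu$, $Q_j(\nu)=0$.

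**(a)** Take $F=\overline G$. We show by induction that
$$Q_j(\nu)\ge e^{-\langle w(j\tau),\nu\rangle},\qquad 0\le j\le J.$$
Both sides vanish unless $\nu$ is supported in $F$, so assume that it is. The case $j=0$ is clear.

Choose $f_l\in C_c^+(D)$ increasing to $w(j\tau)$. Lemma 1 gives $u_{f_l}(\tau)\le w((j+1)\tau)$ on $G$, and this inequality is trivial off $G$. By the induction hypothesis and (1),
$$
Q_{j+1}(\nu)\ge E_\nu e^{-\langle w(j\tau),X_\tau\rangle}
=\lim_l e^{-\langle u_{f_l}(\tau),\nu\rangle}\ge e^{-\langle w((j+1)\tau),\nu\rangle}.
$$

Now let $J\to\infty$ through powers of $2$. The paths are right-continuous, and the measures supported in $F$ form a closed set. Hence $Q_J(\mu)\downarrow P_\mu(S_T\subset F)$, which proves (a).

**(b)** Take any compact $F$ and an open $G$ with $F\subset G\Subset D$. Let $M$ be the maximum of $v$ on $\overline G\times[0,T]$. Choose $\chi,\psi\in C_c^+(D)$ with
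$$
\chi=1\text{ on }\overline G,\qquad \psi=0\text{ on }F,\qquad \psi>M\text{ on }\partial G.
$$
Since $u_\psi$ is continuous, we can fix $J$ so large that $u_\psi\ge M$ on $\partial G\times[0,\tau]$. We show by induction that
$$Q_j(\nu)\le e^{-\langle v(j\tau),\nu\rangle},\qquad 0\le j\le J.$$
Again we may assume that $\nu$ is supported in $F$, and the case $j=0$ is clear.

Put $f=\psi+\chi v(j\tau)$. Then $f\ge v(j\tau)$ on $\overline G$, and $u_f\ge u_\psi\ge M$ on $\partial G\times[0,\tau]$. Lemma 1 gives $u_f(\tau)\ge v((j+1)\tau)$ on $F$. Moreover $f=v(j\tau)$ on $F$, and $Q_j$ vanishes on measures not supported in $F$. So the induction hypothesis and (1) give
$$
Q_{j+1}(\nu)\le E_\nu e^{-\langle f,X_\tau\rangle}
=e^{-\langle u_f(\tau),\nu\rangle}\le e^{-\langle v((j+1)\tau),\nu\rangle}.
$$
Thus $P_\mu(S_T\subset F)\le Q_J(\mu)\le e^{-\langle v(T),\mu\rangle}$. Letting $F$ exhaust $D$ proves the first claim.

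For the second claim, choose $f\in C_c^+(D)$ with $0\not\equiv f\le v(T)$. The function $u_f$ solves a linear equation with the locally bounded potential $\beta-\alpha u_f^{p-1}$. So $u_f(T)>0$ everywhere, by the strong maximum principle. The Markov property at time $T$ and the first claim give
$$
P_\mu(S_{2T}\Subset D)\le E_\mu e^{-\langle v(T),X_T\rangle}\le e^{-\langle u_f(T),\mu\rangle}<1. \qquad∎
$$

## 3. Proof of part 1

Put
$$
\rho=\lambda(1+r^2)^{1-m/2}\quad\text{if }m<2,\qquad \rho=\lambda\log^2(e+r^2)\quad\text{if }m=2.
$$
By hypothesis, we can fix $\lambda\ge1$ so large that
$$
\alpha\ge2^{-(p-1)\rho/3}. \tag{2}
$$
In both cases $\rho\ge1$, $\rho\to\infty$ as $r\to\infty$, and $|\nabla\rho|^2+|\nabla^2\rho|=O(\rho\,(1+r)^{-m})$. Hence, for some $c>0$,
$$
L\rho\le c\rho,\qquad a\nabla\rho\cdot\nabla\rho\le c\rho,\qquad\beta\le c\rho. \tag{3}
$$

Let $K=42c$. For an integer $n\ge2/(p-1)$, put $g=3-\rho/n$ and define
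$$
w_n=(Kn)^{1/(p-1)}\Big(\frac{2e^{Kt}}{g}\Big)^n\quad\text{on the bounded set }G_n=\{\rho<3n\},
$$
with $w_n=\infty$ elsewhere. On $G_n$ we have $0<g<3$, so (3) gives
$$
\frac{Lw_n+\beta w_n}{w_n}
=\frac{L\rho}{g}+\frac{n+1}{n}\,\frac{a\nabla\rho\cdot\nabla\rho}{g^2}+\beta
\le 3cn\,\frac{3+2+9}{g^2}=\frac{Kn}{g^2}.
$$
By (2), $\alpha\ge2^{-(p-1)n}$ on $G_n$. Therefore
$$
\frac{\partial_tw_n+\alpha w_n^p}{w_n}\ge Kn\big(1+g^{-n(p-1)}\big)\ge\frac{Kn}{g^2}.
$$
For the last inequality, use the first summand when $g\ge1$ and the second when $g<1$. Thus $w_n$ is a supersolution.

Take $T=1/(3K)$, so that $2e^{KT}<3$. As $n\to\infty$, $g\to3$ locally uniformly, so $w_n\to0$ locally uniformly on $\mathbb R^d\times[0,T]$. By Lemma 2(a), $S_T$ is $P_\mu$-almost surely bounded for every compactly supported $\mu$.

In particular $X_T$ has compact support. Since $T$ does not depend on $\mu$, the Markov property at times $T,2T,\dots$ gives the result for all $t$. ∎

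## 4. Proof of part 2

Let $\gamma=2-m+\epsilon>0$ and $h=e^{r^\gamma}$. The hypotheses say that $\alpha h\le C$ and $\beta^-=o(r^{\gamma+\epsilon})$. Define
$$
v(x,t)=\Big(h(x)-e^{t^{-2\gamma/\epsilon}}\Big)_+\quad(t>0),\qquad v(x,0)=0.
$$
Then $v>0$ exactly when $r>t^{-2/\epsilon}$. In particular, $v$ is continuous up to $t=0$, and $v(t)\not\equiv0$ for every $t>0$.

Where $v>0$, we have $1/t<r^{\epsilon/2}$ and $v\le h$. Hence
$$
v_t=\frac{2\gamma}{\epsilon}\,t^{-1-2\gamma/\epsilon}e^{t^{-2\gamma/\epsilon}}\le\frac{2\gamma}{\epsilon}\,r^{\gamma+\epsilon/2}h,
\qquad -\beta v\le\beta^-h,\qquad \alpha v^p\le\alpha h^2\le Ch.
$$
On the same set, for $r\ge1$,
$$
\frac{Lv}{h}=\frac{Lh}{h}=a\nabla(r^\gamma)\cdot\nabla(r^\gamma)+L(r^\gamma)\ge\frac{\gamma^2}{C_0}\,r^{\gamma+\epsilon}-O(r^{\epsilon}).
$$
Combining these bounds gives, uniformly in $t$,
$$
\frac{\mathcal Nv}{h}\le-\frac{\gamma^2}{C_0}\,r^{\gamma+\epsilon}+o(r^{\gamma+\epsilon})\qquad(r\to\infty).
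$$
The right side is negative for all $r$ larger than some $r_0$. If $t\le T\le r_0^{-\epsilon/2}$, then $v>0$ forces $r>r_0$. So $v$ is a subsolution on $\mathbb R^d\times[0,T]$.

By Lemma 2(b), $P_\mu(S_{2T}\text{ is bounded})<1$ for every $\mu\ne0$ and all small $T>0$. Since $S_t$ increases with $t$, the theorem is proved. ∎

## 5. The other two theorems of [P]

### 5.1. Explosive motion

The following statement is [EP06, Theorem 3]. It contains [P, Theorem 2], whose hypotheses imply both explosion and $\inf\beta>-\infty$.

**Proposition A.** *If the $L$-diffusion on $\mathbb R^d$ explodes, $\sup\alpha<\infty$ and $\inf\beta>-\infty$, then the compact support property fails.*

*Proof.* Let $\pi(x,t)$ be the probability that the diffusion started at $x$ explodes by time $t$. It is a standard fact of linear theory that $\pi$ is a classical solution of $\pi_t=L\pi$, $\pi(0)=0$.

Put $v=e^{-kt}\pi$ with $k=\sup\alpha+\sup\beta^-$. Since $v\le1$,
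$$\mathcal Nv=(\alpha v^{p-1}-\beta-k)v\le0.$$
Apply Lemma 2(b) with any $T$ such that $\pi(T)\not\equiv0$. ∎

### 5.2. Punctured space

Let $D=\mathbb R^d\setminus\{0\}$, $L=\frac12\Delta$, $\alpha=1$ and $2\le d<2p/(p-1)$. Put
$$
q=\frac2{p-1},\qquad \beta_0=-\frac{q(q+2-d)}2=\frac{d(p-1)-2p}{(p-1)^2}<0,
$$
so that $Lr^{-q}=|\beta_0|r^{-q-2}$. The next statement is [P, Theorem 3]. Its assertions about the equation hold for all $p>1$; those about the process concern $p\le2$.

**Proposition B.**

1. *If $\beta\ge(\beta_0+\kappa)/r^2$ with $0<\kappa\le|\beta_0|$, then the compact support property fails, and $\mathcal Nu=0$, $u(0)=0$ has a nontrivial nonnegative solution.*
2. *If $\limsup_{x\to0}r^2\beta<\beta_0$, then the compact support property holds, and there is no such solution.*

As in [P], the barriers are built from $r^{-q}$ and from a slightly more singular power.

*Proof of 1.* Put
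$$
V=\kappa^{1/(p-1)}r^{-q},\qquad \eta=\frac{2|\beta_0|}{q},\qquad y=\Big(\frac{r^2}{\eta t}\Big)^{q/2},\qquad v=V(1-y)_+,
$$
with $v(0)=0$. The product $Vy$ depends only on $t$. Where $v>0$ we have $y<1$, that is, $r^2<\eta t$. There $Lv=|\beta_0|V/r^2$ and $v_t=|\beta_0|Vy/(\eta t)\le|\beta_0|Vy/r^2$. Hence
$$
\frac{r^2}{V}\,\mathcal Nv\le|\beta_0|y-|\beta_0|+(|\beta_0|-\kappa)(1-y)+\kappa(1-y)^p\le0.
$$
By Lemma 2(b), the compact support property fails.

The assertion about the equation follows by the standard monotone construction, using classical parabolic theory [F]. Let $u_j\ge0$ solve $\mathcal Nu_j=0$ in $\{1/j<r<j\}\times(0,\infty)$, with $u_j=v$ on the parabolic boundary. The function $W=|\beta_0|^{1/(p-1)}e^{t\sup\beta^+}r^{-q}$ is a supersolution and $W\ge v$. Lemma 1 therefore gives $v\le u_j\le u_{j+1}\le W$. By local parabolic estimates up to $t=0$, $\lim u_j$ is a classical solution with zero initial data. It is nontrivial because it dominates $v$.

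*Proof of 2.* Set $\theta=\frac12s\big(\Lambda^2(s+1)-(d-1)\big)$, which equals $|\beta_0|$ when $s=q$ and $\Lambda=1$. Choose $s>q$ and $\Lambda>1$ so close to these values that $\theta>0$ and $\theta+\limsup_{x\to0}r^2\beta<0$. Since $\beta$ is bounded above, there is $k\ge0$ with $\theta/r^2+\beta\le k$ on $D$.

Put $\ell=r-1/n$. Define $z_n=Be^{kt}n^{q-s}\ell^{-s}$ where $\ell>0$, and $z_n=\infty$ elsewhere. Where $\ell>0$,
$$
\frac{Lz_n}{z_n}=\frac{s(s+1)}{2\ell^2}-\frac{s(d-1)}{2r\ell}.
$$
There are two cases.

* If $r\le\Lambda\ell$, the right side is at most $\theta/r^2$. So $Lz_n+\beta z_n\le\partial_tz_n$.
* If $r>\Lambda\ell$, then $n\ell<1/(\Lambda-1)$, so $z_n\ge B(\Lambda-1)^{s-q}\ell^{-q}$. For $B$ large, independently of $n$, this gives $Lz_n\le z_n^p$. Also $\beta z_n\le\partial_tz_n$.

Thus $z_n$ is a supersolution. So is the function $w_n$ of §3 with $m=0$; neither that computation nor Lemma 1 used $p\le2$. Since $(z+w)^p\ge z^p+w^p$, the sum $z_n+w_n$ is a supersolution as well.

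This sum is infinite outside a relatively compact annulus in $D$. It tends to $0$ locally uniformly on $D\times[0,T]$, where $T=1/(3K)$. Lemma 2(a) gives the compact support property up to time $T$. Lemma 1 shows that every nonnegative solution with zero initial data vanishes up to time $T$. Both conclusions extend to all times by iteration. ∎
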